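# Linear stabilized schemes with an exponential scalar factor preserving bounds, mass and the original energy law for the logarithmic Cahn–Hilliard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of the Cahn–Hilliard equation with the Flory–Huggins potential take values in $[-1,1]$, conserve mass and dissipate a free energy. The established convergent schemes that inherit all three properties for every step size require a nonlinear solve. In this paper, we construct first- and second-order linear schemes that preserve strict bounds, mass and the dissipation of the original energy unconditionally. The mobility may be constant, variable or degenerate. Each step consists of a stabilized linear problem and an explicit correction governed by an exponential scalar factor. For all finite-energy data and in every dimension, both schemes converge to weak solutions, along subsequences if the mobility is not constant. Neither separation from the pure phases nor a relation between the time step and the mesh size is required. Optimal error estimates are also proved for smooth separated solutions.

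**Keywords:** Cahn–Hilliard equation · logarithmic potential · degenerate mobility · bound preservation · energy dissipation · stabilized method

**Mathematics Subject Classification:** 35K35 · 35K65 · 65M06 · 65M12 · 65M15

## 1 Introduction

We consider the Cahn–Hilliard equation
$$
u_t=\nabla\cdot(M(u)\nabla\mu),\qquad \mu=-\varepsilon^2\Delta u+F'(u),\qquad t>0,\ x\in\Omega,\tag{1.1}
$$
on $\Omega=(0,1)^d$ with periodic boundary conditions. Here $\varepsilon>0$, and $F$ is the Flory–Huggins potential
$$
F(u)=\frac\theta2\big[(1+u)\ln(1+u)+(1-u)\ln(1-u)\big]-\frac{\theta_c}2u^2,\qquad 0<\theta<\theta_c .
$$
The mobility is
$$
M(u)=(1-u^2)^\alpha M_0(u),\qquad\alpha\in\{0,1\},
$$
with $M_0$ smooth and positive on $[-1,1]$. It is called *degenerate* if $\alpha=1$. For the initial value we assume only that
$$
u_{\rm init}\in H^1_{\rm per}(\Omega),\qquad |u_{\rm init}|\le1,\qquad m:=\int_\Omega u_{\rm init}\,dx\in(-1,1).\tag{1.2}
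$$

Equation (1.1) describes phase separation in a binary mixture. Its solutions obey the *bound* $|u|\le1$, the *mass conservation law* $\int_\Omega u\,dx=m$, and the *energy dissipation law* for
$$
E(u)=\int_\Omega\Big(\frac{\varepsilon^2}2|\nabla u|^2+F(u)\Big)dx .
$$
A numerical solution that violates the bound does not even have an energy. Unlike the Allen–Cahn equation, however, (1.1) has no maximum principle to keep $u$ away from $\pm1$. Such *separation* is known in two dimensions for constant mobility [17], but we know of no general result in three dimensions or for degenerate mobility.

All three properties can be preserved by treating the logarithm or the mobility implicitly. Examples are the backward Euler scheme with a mild step restriction [8], convex splitting [5], and the upwind schemes of [1]; see [20] for a recent nonlocal counterpart. For degenerate mobility, Barrett, Blowey and Garcke [2] solve a variational inequality at each step and prove convergence in one dimension. Multidimensional convergence is known for nonlinear entropy-consistent schemes for related thin-film and obstacle models [3, 11].

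Linear schemes have been studied extensively as well. Energy quadratization [22] dissipates a modified energy for a regularized potential and gives no bound. The schemes of [13] preserve the bound and the mass, but dissipate a scalar substitute for $E$. Multiplier, projection and related methods [6, 18, 21] enforce the bound and the mass, and [7] imposes bounds and energy decay on gradient flows through Karush–Kuhn–Tucker conditions. The semi-implicit scheme is stable in two dimensions for sufficiently small steps [16]. As far as we know, the following question has remained open, even for constant mobility:

> Is there a linear scheme for (1.1) that preserves the bound, the mass and the dissipation of the original energy for all step sizes, and that converges without a separation hypothesis?

We answer it affirmatively, for both values of $\alpha$ and with first- and second-order accuracy. Here *linear* means that a step consists of a fixed number of linear problems and explicit formulas, including a pointwise truncation. No nonlinear equation is solved, not even a scalar one.

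The approach shares two features with the stabilized exponential scalar auxiliary variable (SAV) schemes of Ju, Li and Qiao [14] for the Allen–Cahn equation. They combine a step-dependent stabilizing constant with a scalar factor that is positive by construction. The factor cannot destroy the pointwise bound, so it is free to enforce an integral law, and its size is then controlled through the energy. We use such a factor to restore the mass after a truncation at a level $b<1$. The new observation is that truncation releases at least $F'(b)$ units of energy per unit of removed mass, whereas restoring the mass costs a bounded amount per unit. Since $F'(b)\to\infty$ as $b\to1$, this yields the original energy law and also forces the accumulated correction to vanish.

Several other ingredients are borrowed. Stabilization with a truncated potential follows [19], and cut-off postprocessing follows [15]. Algebraically, our correction is the clip-and-redistribute limiter used in tracer transport [4]. The discrete mobility is that of [12, 23], and the energy estimate for the second-order predictor adapts [10] to variable mobility.

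Section 2 introduces the spatial discretization and the correction. Section 3 presents the two schemes, with their structural properties, convergence and error estimates. Section 4 contains concluding remarks.

## 2 Spatial discretization and the exponential scalar factor

Throughout, $C$ and $c$ denote positive constants independent of the mesh size $h$, the time step $\tau$ and the step number $n$.

### 2.1 Spatial discretization

Let $1/h$ be an integer. Grid functions are periodic functions that are constant on the cubic cells of side $h$, and $I_h$ denotes cell averaging. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2(\Omega)$ inner product and norm. Set
$$
(\nabla_hv)_k=\frac{v(\cdot+h\mathbf e_k)-v}{h},\qquad k=1,\dots,d,
$$
let $\nabla_h\cdot$ be the negative adjoint of $\nabla_h$, and let $\Delta_h=\nabla_h\cdot\nabla_h$. For grid functions with zero mean we use the standard inequalities
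$$
\|v\|\le C\|\nabla_hv\|,\qquad \|\Delta_hv\|\le Ch^{-1}\|\nabla_hv\|,\qquad \|v\|_\infty\le C\|\Delta_hv\|\quad(d\le3).\tag{2.1}
$$
A family of grid functions with $\|v\|+\|\nabla_hv\|$ bounded, where $h$ may vary, is relatively compact in $L^2(\Omega)$. The discrete original energy is
$$
E_h(v)=\frac{\varepsilon^2}2\|\nabla_hv\|^2+\langle F(v),1\rangle .
$$

Define the entropy $\Phi$ by $\Phi''=1/M$ and $\Phi(0)=\Phi'(0)=0$. It is convex, nonnegative and bounded on $(-1,1)$. The function
$$
\mathsf M(x,y)=\Big(\int_0^1\frac{d\rho}{M(x+\rho(y-x))}\Big)^{-1}
$$
is smooth and symmetric on $(-1,1)^2$. Let $M_h(v)$ be the diagonal matrix with entries $\mathsf M(v,v(\cdot+h\mathbf e_k))$. If $\|v\|_\infty\le1-\sigma$ with $\sigma>0$, then
$$
M_h(v)\nabla_h\Phi'(v)=\nabla_hv,\qquad c\,\sigma^\alpha\le M_h(v)\le C.\tag{2.2}
$$

### 2.2 The exponential scalar factor

Let $T_bx=\max\{-b,\min\{x,b\}\}$. For $0<b<1$, extend $F$ and $\Phi$ from $[-b,b]$ to $C^1$ functions $F_b$ and $\Phi_b$ on $\mathbb R$ by
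$$
F_b(x)=F(T_bx)+F'(b)\,|x-T_bx|,\qquad \Phi_b''(x)=\frac1{M(T_bx)} .
$$
Thus $F_b'(x)=F'(T_bx)$ and $F_b''\ge-\theta_c$. Let $E_{h,b}$ denote $E_h$ with $F$ replaced by $F_b$. Put
$$
K=\sup_{|x|<1}F'(x)(1-x)\in(0,\infty),\qquad \lambda(b)=F'(b)-\frac K{b-|m|},
$$
and fix $b_*\in(|m|,1)$ with $\lambda(b_*)\ge0$. This choice depends only on $\theta$, $\theta_c$ and $m$. The function $F'$ is convex on $[0,1)$ and $F'(0)=0<F'(b_*)$, so $\lambda$ is increasing on $[b_*,1)$. Moreover,
$$
\lambda(b)\ge\frac\theta2\ln\frac1{1-b}-C,\qquad b_*\le b<1.\tag{2.3}
$$

Let $b\in[b_*,1)$ and let $v$ be a grid function with mean $m$. Set $\hat m=\langle T_bv,1\rangle$. Take $\omega=b$ if $\hat m\le m$, and $\omega=-b$ otherwise. We define
$$
s=\ln\frac{\omega-\hat m}{\omega-m}\ge0,\qquad g=e^{-s},\qquad \mathcal C_bv=g\,T_bv+(1-g)\,\omega.\tag{2.4}
$$
If $\|v\|_\infty\le b$, then $g=1$ and $\mathcal C_bv=v$.

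**Lemma 1.** *Let $b\in[b_*,1)$, $\langle v,1\rangle=m$ and $\ell=\|v-T_bv\|_{L^1}$. Then*

1. $\langle\mathcal C_bv,1\rangle=m$, $\ \|\mathcal C_bv\|_\infty\le b$ *and* $\|\nabla_h\mathcal C_bv\|\le\|\nabla_hv\|$;
2. $s\le\ell/(b-|m|)$ *and* $\|\mathcal C_bv-v\|_{L^1}\le C\ell$;
3. $E_h(\mathcal C_bv)+\lambda(b)\,\ell\le E_{h,b}(v)$;
4. $\langle\Phi(\mathcal C_bv),1\rangle\le\langle\Phi_b(v),1\rangle+C\ell$.

*The constants do not depend on $b$.*

*Proof.* The mean of $\mathcal C_bv$ is $\omega-g(\omega-\hat m)=m$. Since $0<g\le1$ and $T_b$ is $1$-Lipschitz, the rest of (1) follows. Next,
$$
s=\ln\Big(1+\frac{|m-\hat m|}{|\omega-m|}\Big)\le\frac{\ell}{b-|m|},\qquad \|\mathcal C_bv-T_bv\|_\infty\le2(1-g)\le2s,
$$
which gives (2).

For (3), consider $y(\rho)=\omega+e^{-\rho}(T_bv-\omega)$ for $0\le\rho\le s$. This path joins $T_bv$ to $\mathcal C_bv$, takes values in $[-b,b]$ and satisfies $y'=\omega-y$. For $|x|\le b$ we have $F'(x)(b-x)\le K$. Since $F'$ is odd, also $F'(x)(-b-x)\le K$. Hence $\frac{d}{d\rho}\langle F(y),1\rangle\le K$, and
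$$
\langle F(\mathcal C_bv),1\rangle\le\langle F(T_bv),1\rangle+Ks=\langle F_b(v),1\rangle-F'(b)\ell+Ks .
$$
Together with (1) and (2), this proves (3).

Finally, convexity and $0\le\Phi(T_bx)\le\Phi_b(x)$ give $\Phi(\mathcal C_bv)\le\Phi_b(v)+(1-g)\sup\Phi$, which proves (4). ∎

## 3 New stabilized schemes

Let $t_n=n\tau$, $I_n=(t_n,t_{n+1}]$ and $\sigma=\min\{\tau^{1/4},1-b_*\}$. Both schemes start from $u^0=\mathcal C_{1-\sigma}I_hu_{\rm init}$. Lemma 1 and Jensen's inequality give $\|\nabla_hu^0\|\le\|\nabla u_{\rm init}\|$. Hence $E_h(u^0)\le C$. Lemma 1 also shows that $u^0\to u_{\rm init}$ in $L^2$ as $\tau,h\to0$.

Given $u^n$ with $\|u^n\|_\infty\le1-\sigma$, we choose the level and the stabilizing constant by
$$
b_n=\min\Big\{1-\sigma,\ \max\Big\{b_*,\frac{1+\|u^n\|_\infty}2\Big\}\Big\},\qquad \kappa_n=\theta_c+\frac\theta{1-b_n^2}.\tag{3.1}
$$
Then $b_*\le b_n\le1-\sigma$, $\|u^n\|_\infty\le b_n$ and $\|F''\|_{C[-b_n,b_n]}\le\kappa_n\le C/\sigma$. Write
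$$
L_n=\kappa_nI-\varepsilon^2\Delta_h,\qquad N_n(v)=\kappa_nv-F_{b_n}'(v),\qquad (v,y)_L=\langle L_nv,y\rangle ,
$$
and let $\|\cdot\|_L$ be the associated norm. Since $F'_{b_n}$ is $\kappa_n$-Lipschitz, all grid functions $v,y$ satisfy
$$
E_{h,b_n}(v+y)\le E_{h,b_n}(v)+\langle L_nv-N_n(v),y\rangle+\tfrac12\|y\|_L^2.\tag{3.2}
$$

Each scheme specifies a positive diagonal mobility $M^n$, and we set $G_nv=-\nabla_h\cdot(M^n\nabla_hv)$. The operator $G_nL_n$ is self-adjoint and nonnegative for $(\cdot,\cdot)_L$, and its range consists of functions with zero mean.

### 3.1 First-order scheme

With $M^n=M_h(u^n)$, the first-order scheme reads
$$
\begin{aligned}
\frac{\tilde u^{n+1}-u^n}\tau&=\nabla_h\cdot(M^n\nabla_h\mu^{n+1}),\\
\mu^{n+1}&=-\varepsilon^2\Delta_h\tilde u^{n+1}+F'(u^n)+\kappa_n(\tilde u^{n+1}-u^n),\\
u^{n+1}&=\mathcal C_{b_n}\tilde u^{n+1}.
\end{aligned}\tag{3.3}
$$
It requires one linear solve with the invertible matrix $I+\tau G_nL_n$. For constant mobility this can be done by the fast Fourier transform. We denote by $\ell_n$ and $g_n$ the values of $\ell$ and $g$ in the correction of $\tilde u^{n+1}$.

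#### 3.1.1 Bounds, mass conservation and energy dissipation

**Theorem 1 (Structure preservation of the first-order scheme).** *For all $\tau$, $h$ and $n$, the solution of (3.3) satisfies*
$$
\|u^n\|_\infty\le1-\sigma<1,\qquad\langle u^n,1\rangle=m,\qquad E_h(u^{n+1})+D_n+\lambda(b_n)\ell_n\le E_h(u^n),\tag{3.4}
$$
*where $\lambda(b_n)\ge0$ and $D_n=\tau\langle G_n\mu^{n+1},\mu^{n+1}\rangle+\frac12\|\tilde u^{n+1}-u^n\|_L^2\ge0$.*

*Proof.* Suppose the first two assertions hold for $u^n$. Then $\tilde u^{n+1}$ has mean $m$, and Lemma 1(1) gives them for $u^{n+1}$.

Put $y=\tilde u^{n+1}-u^n=-\tau G_n\mu^{n+1}$. Since $L_nu^n-N_n(u^n)=\mu^{n+1}-L_ny$, inequality (3.2) yields
$$
E_{h,b_n}(\tilde u^{n+1})+D_n\le E_{h,b_n}(u^n)=E_h(u^n).
$$
Lemma 1(3) completes the proof. ∎

Since $E_h\ge-\theta_c/2$, summation gives
$$
\sup_n\|\nabla_hu^n\|^2+\sum_{n\ge0}\big(D_n+\lambda(b_n)\ell_n\big)\le C.\tag{3.5}
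$$

We record the remaining properties of a step in a form that will also cover the second-order scheme. There are grid functions $w,\mu,r$, depending on $t\in I_n$, such that, with $J=M^n\nabla_h\mu$,
$$
\tilde u^{n+1}-u^n=\int_{I_n}\nabla_h\cdot J\,dt,\qquad e^{-\sqrt\tau}M_h(u^n)\le M^n\le e^{\sqrt\tau}M_h(u^n),\tag{3.6a}
$$
$$
\mu=-\varepsilon^2\Delta_hw+F'(u^n)+r,\qquad w(t_{n+1})=\tilde u^{n+1},\qquad\|\nabla_hr\|\le C\kappa_n,\tag{3.6b}
$$
$$
\int_{I_n}\langle J,\nabla_h\mu\rangle\,dt+\tau\langle J,\nabla_h\mu\rangle\big|_{t=t_{n+1}}\le CD_n,\tag{3.6c}
$$
$$
\|\nabla_h(w-u^n)\|^2+\tau^{-1/2}\|w-u^n\|^2+\kappa_n^{-1}\|r\|^2\le CD_n\quad\text{on }I_n.\tag{3.6d}
$$
The constants are uniform for $\tau\le1$; for $\tau>1$ we allow them to depend on $\tau$.

For (3.3), take $w=\tilde u^{n+1}$, $\mu=\mu^{n+1}$ and $r=\kappa_n(w-u^n)$. The middle term in (3.6d) is bounded by
$$
\|w-u^n\|^2=-\tau\langle J,\nabla_h(w-u^n)\rangle\le C\sqrt\tau\,D_n ,
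$$
and everything else follows from the definition of $D_n$ and (3.5).

**Corollary 1.** *For fixed $\tau$ and $h$, every accumulation point $v$ of $\{u^n\}$ is a discrete equilibrium: $-\varepsilon^2\Delta_hv+F'(v)$ is constant.*

*Proof.* We have $D_n\to0$. By (2.2) and (3.6), the values of $\nabla_h\mu$, $w-u^n$ and $r$ at $t_{n+1}$ tend to zero. Pass to the limit in (3.6b), using $\|u^n\|_\infty\le1-\sigma$. ∎

#### 3.1.2 Convergence to weak solutions

Fix $T>0$ and let $Q=(0,T)\times\Omega$. For $\alpha=1$, the following notion of solution is that of Elliott and Garcke [9].

**Definition 1.** A *weak solution* of (1.1) is a function
$$
u\in C([0,T];L^2)\cap L^\infty(0,T;H^1_{\rm per})\cap L^2(0,T;H^2_{\rm per})
$$
with $|u|\le1$ and $u(0)=u_{\rm init}$, such that $u_t=\nabla\cdot\mathcal J$ in distributions for a flux $\mathcal J\in L^2(Q)^d$ with the following property.

* If $\alpha=0$, then $|u|<1$ a.e., $-\varepsilon^2\Delta u+F'(u)\in L^2(0,T;H^1_{\rm per})$, and $\mathcal J=M(u)\nabla(-\varepsilon^2\Delta u+F'(u))$.
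* If $\alpha=1$, then for all smooth periodic vector fields $\xi$,
$$
\int_Q\mathcal J\cdot\xi=\int_Q\Big(\varepsilon^2\Delta u\ \nabla\cdot(M(u)\xi)+(MF'')(u)\nabla u\cdot\xi\Big),\tag{3.7}
$$
where $MF''=\theta M_0-\theta_cM$ is continuous on $[-1,1]$.

Let $\bar u=u^n$ on $[t_n,t_{n+1})$, and let $\tau$ be so small that $\sigma=\tau^{1/4}$. From (2.2), (3.5) and (3.6) we obtain
$$
\begin{gathered}
\|J\|_{L^2(Q)}\le C,\qquad\|\nabla_h\mu\|_{L^2(Q)}^2\le C\sigma^{-\alpha},\qquad\|r\|_{L^2(Q)}^2\le C\tau^{3/4},\\
\|\nabla_h(w-\bar u)\|_{L^2(Q)}^2\le C\tau,\qquad\|w-\bar u\|^2_{L^\infty(0,T;L^2)}\le C\sqrt\tau .
\end{gathered}\tag{3.8}
$$
We first show that the accumulated correction vanishes.

**Lemma 2.** *For sufficiently small $\tau$ and all $h$,*
$$
\sum_{n\ge0}\ell_n\le\frac C{|\ln\tau|},\qquad e^{-C/|\ln\tau|}\le\prod_{n\ge0}g_n\le1 .
$$

*Proof.* By (2.3) and (3.5), the steps with $b_n=1-\sigma$ contribute at most $C/|\ln\tau|$ to the sum. At any other step $b_n\ge(1+\|u^n\|_\infty)/2$, so $b_n-\|u^n\|_\infty\ge1-b_n\ge\sigma$. Then (3.6d) gives
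$$
\ell_n\le\big\langle(|\tilde u^{n+1}-u^n|-\sigma)_+,1\big\rangle\le\frac{\|\tilde u^{n+1}-u^n\|^2}{4\sigma}\le C\tau^{1/4}D_n .
$$
Summing proves the first assertion. The second follows from Lemma 1(2). ∎

**Lemma 3.** *For sufficiently small $\tau$ and all $h$, we have $\|\Delta_hw\|_{L^2(Q)}\le C$.*

*Proof.* By Lemma 1(4), the bound $\Phi_{b_n}''\le C/\sigma$ and (3.6d),
$$
\langle\Phi(u^{n+1})-\Phi(u^n),1\rangle\le\langle\Phi'(u^n),\tilde u^{n+1}-u^n\rangle+C\tau^{1/4}D_n+C\ell_n .
$$
By (2.2) and (3.6a),
$$
\begin{aligned}
\langle\Phi'(u^n),\tilde u^{n+1}-u^n\rangle&=-\int_{I_n}\langle\nabla_h\mu,M^nM_h(u^n)^{-1}\nabla_hu^n\rangle\,dt\\
&\le-\int_{I_n}\langle\nabla_h\mu,\nabla_hw\rangle\,dt+\int_{I_n}\|\nabla_h\mu\|\big(C\sqrt\tau+\|\nabla_h(w-u^n)\|\big)dt .
\end{aligned}
$$
Write $\mu=-\varepsilon^2\Delta_hw+F'_{b_n}(w)+\tilde r$. Then $|\tilde r|\le|r|+\kappa_n|w-u^n|$, so $\|\tilde r\|^2\le C\sigma^{-1}D_n$. Since $F_{b_n}''\ge-\theta_c$,
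$$
\langle\nabla_h\mu,\nabla_hw\rangle\ge\frac{\varepsilon^2}2\|\Delta_hw\|^2-\theta_c\|\nabla_hw\|^2-C\sigma^{-1}D_n .
$$
Combine these inequalities and sum over all $n$ with $t_n<T$. Both $\Phi$ and $\|\nabla_hw\|$ are bounded. Thus (3.5), Lemma 2 and (3.8), applied on $(0,T+1)$, give
$$
\|\Delta_hw\|^2_{L^2(Q)}\le C\big(1+(\tau/\sigma)^{1/2}+\tau/\sigma\big)\le C.\qquad∎
$$

**Theorem 2 (Convergence of the first-order scheme).** *Let $d\ge1$ and $\alpha\in\{0,1\}$, and assume (1.2). Every sequence $(\tau,h)\to(0,0)$ has a subsequence along which*
$$
\sup_{0\le t\le T}\|\bar u(t)-u(t)\|+\|\nabla_h\bar u-\nabla u\|_{L^2(Q)}\to0
$$
*for a weak solution $u$ of (1.1). If $M$ is constant, the whole sequence converges.*

*Proof.* **Step 1: compactness.** By (3.6a) and Lemma 1(2),
$$
u^{n+1}-u^n=\int_{I_n}\nabla_h\cdot J\,dt+\zeta^n,\qquad\|\zeta^n\|_{L^1}\le C\ell_n.\tag{3.9}
$$
For $\varphi\in C^1_{\rm per}$, Lemma 2 and (3.8) therefore give
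$$
|\langle\bar u(t)-\bar u(t'),\varphi\rangle|\le C\big((|t-t'|+\tau)^{1/2}+|\ln\tau|^{-1}\big)\|\varphi\|_{C^1}.
$$
By (3.5), all values of $\bar u$ lie in one compact subset of $L^2$. On this set the metrics of $L^2$ and $(C^1_{\rm per})^*$ are uniformly equivalent. The sequence is thus asymptotically equicontinuous in $L^2$, and the Arzelà–Ascoli argument gives a subsequence converging uniformly to some $u\in C([0,T];L^2)$. We have $|u|\le1$, $u(0)=u_{\rm init}$ and $u\in L^\infty(0,T;H^1_{\rm per})$.

By (3.8) and Lemma 3, we may assume that $w\to u$, $\Delta_hw\rightharpoonup\Delta u$ and $J\rightharpoonup\mathcal J$ in $L^2(Q)$. In particular $u\in L^2(0,T;H^2_{\rm per})$, and
$$
\int_Q|\nabla_hw|^2=-\int_Qw\,\Delta_hw\to\int_Q|\nabla u|^2 .
$$
Hence $\nabla_hw$ converges strongly to $\nabla u$ in $L^2(Q)$, and so does $\nabla_h\bar u$ by (3.8).

The translates of $\bar u$ and $\nabla_h\bar u$ by $\pm h\mathbf e_k$ have the same strong limits, and we may assume convergence almost everywhere. Since $\mathsf M(x,y)$ lies between the extreme values of $M$ on the segment joining $x$ and $y$, the entries of $M^n$ converge to $M(u)$ boundedly and a.e. Finally, (3.9) and Lemma 2 yield $u_t=\nabla\cdot\mathcal J$.

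**Step 2: the flux for $\alpha=0$.** Here $\nabla_h\mu$ is bounded in $L^2(Q)$. By (3.6b), (2.1) and Lemma 3, so is $f=F'(\bar u)-\langle F'(\bar u),1\rangle$. Since $|m|<1$, there are constants with $|F'(x)|\le C_1F'(x)(x-m)+C_2$ on $(-1,1)$. Mass conservation then gives
$$
\|F'(\bar u)\|_{L^1}\le C_1\langle f,\bar u-m\rangle+C_2\le2C_1\|f\|+C_2 .
$$
Thus $F'(\bar u)$ is bounded in $L^2(Q)$. Fatou's lemma shows that $|u|<1$ a.e., and consequently $F'(\bar u)\rightharpoonup F'(u)$. We can now pass to the limit in (3.6b) and in $J=M^n\nabla_h\mu$.

**Step 3: the flux for $\alpha=1$.** The functions $(M^n)^{1/2}\nabla_h\mu$ are bounded in $L^2(Q)$, and $M^n\to0$ a.e. on $\{|u|=1\}$. Hence $\mathcal J=0$ a.e. on this set.

Fix $\chi\in C_c^\infty(-1,1)$. The function $H(x,y)=\chi(x)\chi(y)\mathsf M(x,y)$ is smooth and compactly supported in $(-1,1)^2$. Let $H_h$ be the diagonal matrix with entries $H(\bar u,\bar u(\cdot+h\mathbf e_k))$. By (3.6b),
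$$
\int_QH_h\xi\cdot\nabla_h\mu=\int_Q(\varepsilon^2\Delta_hw-r)\,\nabla_h\cdot(H_h\xi)+\int_QH_h\xi\cdot\nabla_hF'(\bar u).
$$
By the mean value formula, the difference quotients of $H_h$ and the components of $H_h\nabla_hF'(\bar u)$ are linear combinations of translates of $\nabla_h\bar u$. The coefficients are bounded and converge a.e. Step 1 therefore gives, strongly in $L^2(Q)$,
$$
\nabla_h\cdot(H_h\xi)\to\nabla\cdot\big((\chi^2M)(u)\xi\big),\qquad H_h\nabla_hF'(\bar u)\to(\chi^2MF'')(u)\nabla u .
$$
On the left, $H_h\nabla_h\mu=H_h(M^n)^{-1}J$, and the entries of $H_h(M^n)^{-1}$ tend to $\chi(u)^2$ boundedly and a.e. We obtain
$$
\int_Q\chi(u)^2\mathcal J\cdot\xi=\int_Q\chi(u)^2\Big(\varepsilon^2\Delta u\,\nabla\cdot(M(u)\xi)+(MF'')(u)\nabla u\cdot\xi\Big)+2\varepsilon^2\int_Q(M\chi\chi')(u)\,\Delta u\,\nabla u\cdot\xi .
$$

Choose $\chi=\chi_j$ with $0\le\chi_j\le1$, $\chi_j=1$ on $[-1+1/j,1-1/j]$ and $|\chi_j'|\le Cj$. Then $M\chi_j\chi_j'$ is uniformly bounded and tends to zero pointwise, so the last integral vanishes as $j\to\infty$. On $\{|u|=1\}$ we have $\nabla u=0$, $M(u)=0$ and $\mathcal J=0$ a.e. Dominated convergence gives (3.7).

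**Step 4: constant mobility.** The difference $z$ of two weak solutions has zero mean. Testing with $(-\Delta)^{-1}z$ and using $F''\ge-\theta_c$ gives
$$
\frac1{2M}\frac d{dt}\|z\|_{\dot H^{-1}}^2+\varepsilon^2\|\nabla z\|^2\le\theta_c\|z\|^2\le\theta_c\|z\|_{\dot H^{-1}}\|\nabla z\| .
$$
Thus $z=0$ by Gronwall's inequality, and the whole sequence converges. ∎

#### 3.1.3 Error estimates

For the error analysis we assume:

**(A)** $d\le3$, and (1.1) has a smooth solution $u$ on $\overline Q$ with $u(0)=u_{\rm init}$ and $|u|\le1-2\gamma$ for some $\gamma>0$.

Constants may now depend on $u$ and $\gamma$. Put $U=I_hu$ and $W=-\varepsilon^2\Delta_hU+F'(U)$. The time derivatives and difference quotients of $U$ and $W$ of any fixed order are bounded uniformly in $h$. Taylor expansion and the symmetry of $\mathsf M$ give
$$
U_t=\nabla_h\cdot(M_h(U)\nabla_hW)+R,\qquad\|R\|\le Ch^2.\tag{3.10}
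$$
The errors $e^n=u^n-U(t_n)$ and $\tilde e^{n+1}=\tilde u^{n+1}-U(t_{n+1})$ have zero mean, and $e^0=0$ for small $\tau$.

**Lemma 4.** *Assume (A), let $\tau$ be sufficiently small, and suppose that $\|e^n\|_\infty\le\gamma/8$.*

1. *We have $\kappa_n\le C$, $c\le M^n\le C$, and $\|U(t)\|_\infty\le b_n-\gamma/4$ for $t\in\overline{I_n}$.*
2. *For $t\in\overline{I_n}$ and every grid function $v$ with mean $m$,*
$$
\|\nabla_h(N_n(v)-N_n(U(t)))\|\le C\|\nabla_h(v-U(t))\| .
$$
3. *If $\|\nabla_h\tilde e^{n+1}\|\le C_0(\tau+h^2)$ and $\tau,h$ are sufficiently small, depending on $C_0$ but not on $n$, then $u^{n+1}=\tilde u^{n+1}$ and $\|e^{n+1}\|_\infty\le\gamma/8$.*

*Proof.* We have $\|u^n\|_\infty\le1-\gamma$. For $\sigma\le\gamma/2$, formula (3.1) gives
$$
\|u^n\|_\infty+\gamma/2\le b_n\le\max\{b_*,1-\gamma/2\}.
$$
Since $\|U(t)-u^n\|_\infty\le\gamma/8+C\tau$, assertion (1) follows.

For (2), consider $\Theta(x,y)=N_n(x+y)-N_n(x)$ with $|x|\le b_n-\gamma/4$. It is $2\kappa_n$-Lipschitz in $y$. Its Lipschitz constant in $x$ is at most $C|y|$: this follows from smoothness if $|y|\le\gamma/4$, and from $|N_n'|\le2\kappa_n$ otherwise. Now use $\|\nabla_hU\|_\infty\le C$ and (2.1).

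For (3), we infer from (3.5), (3.6b) and (3.6c) that $\|\nabla_h\Delta_h\tilde e^{n+1}\|\le C\tau^{-1/2}$. If $h^2\le\tau$, then
$$
\|\Delta_h\tilde e^{n+1}\|^2\le\|\nabla_h\tilde e^{n+1}\|\,\|\nabla_h\Delta_h\tilde e^{n+1}\|\le CC_0\sqrt\tau .
$$
If $\tau<h^2$, the inverse inequality gives $\|\Delta_h\tilde e^{n+1}\|\le CC_0h$. In both cases (2.1) yields $\|\tilde e^{n+1}\|_\infty\le\gamma/8$ for small $\tau$ and $h$. By (1), $\|\tilde u^{n+1}\|_\infty<b_n$, so the correction is inactive. ∎

**Theorem 3 (Error estimate of the first-order scheme).** *Assume (A). For sufficiently small $\tau$ and $h$, with no relation between them, the solution of (3.3) satisfies*
$$
\|e^n\|+\|\nabla_he^n\|\le C(\tau+h^2),\qquad t_n\le T.
$$

*Proof.* Suppose inductively that $\|e^k\|_\infty\le\gamma/8$ for $k\le n$ and that no correction has occurred so far. By Lemma 4(1), $W=L_nU-N_n(U)$ on $\overline{I_n}$. Subtracting (3.10) at $t_{n+1}$ from (3.3) gives
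$$
\frac{\tilde e^{n+1}-e^n}\tau=\nabla_h\cdot\big(-\varepsilon^2M^n\nabla_h\Delta_h\tilde e^{n+1}+Y\big)-R^n,\qquad\|R^n\|\le C(\tau+h^2),
$$
where, with $U$ and $W$ evaluated at $t_{n+1}$,
$$
Y=M^n\nabla_h\big(\kappa_n\tilde e^{n+1}-N_n(u^n)+N_n(U)\big)+(M^n-M_h(U))\nabla_hW .
$$
By Lemma 4, $\|Y\|\le C(\|\nabla_h\tilde e^{n+1}\|+\|\nabla_he^n\|+\tau)$. Test with $-\Delta_h\tilde e^{n+1}$ and use $M^n\ge c$, (2.1) and Young's inequality. This yields
$$
\|\nabla_h\tilde e^{n+1}\|^2\le\|\nabla_he^n\|^2+C\tau\big(\|\nabla_h\tilde e^{n+1}\|^2+\|\nabla_he^n\|^2+(\tau+h^2)^2\big).
$$
The same inequality holds at all earlier steps. The discrete Gronwall inequality gives $\|\nabla_h\tilde e^{n+1}\|\le C_0(\tau+h^2)$ with $C_0$ independent of $n$. Lemma 4(3) closes the induction. ∎

### 3.2 Second-order scheme

Set $u^{-1}=u^0$. We extrapolate the mobility entrywise by
$$
M^n=M_h(u^n)\exp\Big\{T_{\sqrt\tau}\Big(\frac12\ln\frac{M_h(u^n)}{M_h(u^{n-1})}\Big)\Big\},\tag{3.11}
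$$
where the exponential form again guarantees positivity. With $\rho=(t-t_n)/\tau$, we solve on $I_n$ the two linear problems
$$
\begin{aligned}
w_i'&=-G_n\mu_i,\qquad w_i(t_n)=u^n,\qquad i=1,2,\\
\mu_1&=L_nw_1-N_n(u^n),\\
\mu_2&=L_nw_2-(1-\rho)N_n(u^n)-\rho N_n(w_1(t_{n+1})),
\end{aligned}\tag{3.12}
$$
and set
$$
\tilde u^{n+1}=w_2(t_{n+1}),\qquad u^{n+1}=\mathcal C_{b_n}\tilde u^{n+1}.\tag{3.13}
$$
The predictor (3.12) is the second-order exponential time differencing Runge–Kutta method. With
$$
S=\tau G_nL_n,\qquad p=u^n-L_n^{-1}N_n(u^n),\qquad q=L_n^{-1}\big(N_n(w_1(t_{n+1}))-N_n(u^n)\big),
$$
its solution is
$$
w_1=u^n-(I-e^{-\rho S})p,\qquad w_2=w_1+\int_0^\rho(I-e^{-\eta S})q\,d\eta.\tag{3.14}
$$
For constant mobility, all of these operators are Fourier multipliers.

#### 3.2.1 Structure preservation and convergence

**Theorem 4 (Structure preservation of the second-order scheme).** *For all $\tau$, $h$ and $n$, the solution of (3.11)–(3.13) satisfies (3.4), with $D_n\ge0$ given by (3.15) below.*

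*Proof.* The bound and the mass follow from Lemma 1(1) as before. Expand $p$ and $q$ in an eigenbasis of $S$ that is orthonormal for $(\cdot,\cdot)_L$, with eigenvalues $z_j\ge0$. Put
$$
a_j=1-e^{-z_j},\qquad\bar a_j=\int_0^1(1-e^{-\eta z_j})\,d\eta .
$$
Monotonicity and concavity of the integrand give $0\le a_j/2\le\bar a_j\le a_j\le1$.

By (3.14), the increments $w_1(t_{n+1})-u^n$ and $\tilde u^{n+1}-w_1(t_{n+1})$ have components $-a_jp_j$ and $\bar a_jq_j$. At $v=w_1(t_{n+1})$, the function $v-L_n^{-1}N_n(v)$ has components $(1-a_j)p_j-q_j$. Applying (3.2) to the two increments in turn gives
$$
E_{h,b_n}(\tilde u^{n+1})-E_h(u^n)\le\sum_j\Big[-\Big(a_j-\frac{a_j^2}2\Big)p_j^2+(1-a_j)\bar a_jp_jq_j-\Big(\bar a_j-\frac{\bar a_j^2}2\Big)q_j^2\Big].
$$
Since $\bar a_j\le a_j\le1$,
$$
(1-a_j)\bar a_jp_jq_j\le\tfrac12(1-a_j)a_jp_j^2+\tfrac12(1-\bar a_j)\bar a_jq_j^2 .
$$
Hence $E_{h,b_n}(\tilde u^{n+1})+D_n\le E_h(u^n)$, where
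$$
D_n=\frac12\sum_j\big(a_jp_j^2+\bar a_jq_j^2\big).\tag{3.15}
$$
Lemma 1(3) completes the proof. ∎

**Theorem 5 (Convergence of the second-order scheme).** *The scheme (3.11)–(3.13) satisfies (3.5) and (3.6). Consequently, Corollary 1, Lemmas 2–4 and Theorem 2 hold for it as well.*

*Proof.* The listed results use only Lemma 1, the parameters (3.1) and the properties (3.4)–(3.6). Theorem 4 gives (3.5), so it remains to check (3.6). Take
$$
w=w_2,\qquad\mu=\mu_2,\qquad r=\kappa_n(w_2-u^n)-\rho\big(N_n(w_1(t_{n+1}))-N_n(u^n)\big).
$$
Then (3.6a) and the identities in (3.6b) hold by construction. By (3.14), $\|w_i-u^n\|_L^2\le4D_n$ for $i=1,2$. Since $N_n$ is $2\kappa_n$-Lipschitz, this gives the bounds on $\nabla_h(w-u^n)$, $r$ and $\nabla_hr$.

The components of $L_n^{-1}\mu$ are $e^{-\rho z_j}p_j-q_j\int_0^\rho e^{-\eta z_j}d\eta$. Since $z\big(\int_0^\rho e^{-\eta z}d\eta\big)^2\le1-e^{-\rho z}$, we have
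$$
\tau\langle J,\nabla_h\mu\rangle=(SL_n^{-1}\mu,L_n^{-1}\mu)_L\le2\sum_j\big(z_je^{-2\rho z_j}p_j^2+(1-e^{-\rho z_j})q_j^2\big).
$$
The integral of the right side over $0\le\rho\le1$ is at most $4D_n$. Its value at $\rho=1$ is at most $8D_n$, because $z_je^{-2z_j}\le a_j\le2\bar a_j$. This proves (3.6c). Finally,
$$
\|w(t)-u^n\|^2=-\int_{t_n}^t\langle J(t'),\nabla_h(w(t)-u^n)\rangle\,dt'\le C\sqrt\tau\,D_n ,
$$
which completes (3.6d). ∎

#### 3.2.2 Error estimates

**Theorem 6 (Error estimate of the second-order scheme).** *Assume (A). For sufficiently small $\tau$ and $h$, with no relation between them, the solution of (3.11)–(3.13) satisfies*
$$
\|e^n\|+\|\nabla_he^n\|\le C(\tau^2+h^2),\qquad t_n\le T.
$$

*Proof.* We use the induction hypothesis from the proof of Theorem 3 and write $x_k=\|\nabla_he^k\|$, with $x_{-1}=0$.

Let $t^*=t_n+\tau/2$ if $n\ge1$ and $t^*=0$ if $n=0$, and put $M^*=M_h(U(t^*))$. When (3.11) is evaluated at the exact values, the argument of $T_{\sqrt\tau}$ is $O(\tau)$. The truncation is then inactive, and the result is $M^*+O(\tau^2)$. Moreover, (3.11) is uniformly Lipschitz for arguments in $[-1+\gamma,1-\gamma]$. Hence
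$$
\|M^n-M^*\|\le C(x_n+x_{n-1}+\tau^2).\tag{3.16}
$$

On $I_n$ define $W_1=L_nU-N_n(U(t_n))$ and $W_2=W=L_nU-N_n(U)$, together with the correctors
$$
Z_i(t)=\int_{t_n}^t\nabla_h\cdot\big(M^*\nabla_hW_i-M_h(U)\nabla_hW\big)\,dt',\qquad i=1,2 .
$$
The integrands involve only the exact solution and the bounded number $\kappa_n$. They are $O(\tau)$ together with their difference quotients, so $\|\nabla_hZ_i\|+\|\nabla_hL_nZ_i\|\le C\tau^2$. For $i=2$ the integrand is smooth in time and vanishes at $t^*$. The error bound for the midpoint rule therefore gives
$$
\|\nabla_hZ_2(t_{n+1})\|\le C\tau^3,\qquad n\ge1.\tag{3.17}
$$

Let $y_i=w_i-U-Z_i$, so that $y_i(t_n)=e^n$. By (3.10) and (3.12),
$$
y_i'=\nabla_h\cdot\big(M^n\nabla_h(\mu_i-W_i)+(M^n-M^*)\nabla_hW_i\big)-R,
$$
where
$$
\begin{aligned}
\mu_1-W_1&=L_n(y_1+Z_1)-\big[N_n(u^n)-N_n(U(t_n))\big],\\
\mu_2-W_2&=L_n(y_2+Z_2)-\big[(1-\rho)N_n(u^n)+\rho N_n(w_1(t_{n+1}))-N_n(U)\big].
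\end{aligned}
$$
Thus $y_i'=\nabla_h\cdot(-\varepsilon^2M^n\nabla_h\Delta_hy_i+Y_i)-R$. Lemma 4(2), (3.16) and the $O(\tau^2)$ error of linear interpolation give
$$
\begin{aligned}
\|Y_1\|&\le C\big(\|\nabla_hy_1\|+x_n+x_{n-1}+\tau^2\big),\\
\|Y_2\|&\le C\big(\|\nabla_hy_2\|+\|\nabla_hy_1(t_{n+1})\|+x_n+x_{n-1}+\tau^2\big).
\end{aligned}
$$
Testing with $-\Delta_hy_i$ yields $\frac d{dt}\|\nabla_hy_i\|^2\le C(\|Y_i\|^2+h^4)$. We apply Gronwall's inequality on $I_n$, first for $i=1$ and then for $i=2$, and obtain
$$
\|\nabla_hy_i(t_{n+1})\|^2\le x_n^2+C\tau\big(x_n^2+x_{n-1}^2+(\tau^2+h^2)^2\big).
$$

Now $\tilde e^{n+1}=y_2(t_{n+1})+Z_2(t_{n+1})$. For $n=0$ this gives $\|\nabla_h\tilde e^1\|\le C(\tau^2+h^2)$. For $n\ge1$, (3.17) and Young's inequality give
$$
\|\nabla_h\tilde e^{n+1}\|^2\le(1+\tau)\|\nabla_hy_2(t_{n+1})\|^2+C\tau^5\le x_n^2+C\tau\big(x_n^2+x_{n-1}^2+(\tau^2+h^2)^2\big).
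$$
The discrete Gronwall inequality yields $\|\nabla_h\tilde e^{n+1}\|\le C_0(\tau^2+h^2)$ with $C_0$ independent of $n$. Lemma 4(3) closes the induction. ∎

**Remark 1.** The rule (3.1) lets one scheme serve both regimes. Under (A), $\kappa_n$ stays bounded and $g_n=1$, so no accuracy is lost. If the solution approaches a pure phase, $\kappa_n$ grows at most like $\tau^{-1/4}$, and Lemma 2 controls the correction. The separation distance $\gamma$ never has to be known.

## 4 Conclusion

We have constructed first- and second-order linear schemes for the logarithmic Cahn–Hilliard equation that preserve strict bounds, mass and the original energy law for all step sizes. They converge for all finite-energy data, also for degenerate mobility, and they have optimal order for smooth separated solutions. As in [14], a positive scalar factor enforces an integral law without affecting the pointwise bound. In the present setting the singularity of $F'$ pays for this factor, so no modified energy is needed.

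The analysis covers periodic finite differences, and we have not tested the schemes numerically. No convergence rate is claimed for nonsmooth solutions; Lemma 2 bounds the accumulated correction only logarithmically. For nonconstant mobility, convergence for such solutions holds along subsequences, and the second-order scheme requires matrix functions of a variable-coefficient operator. An algebraic rate without separation, and an extension to multicomponent mixtures, are natural next questions.
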